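\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\q}{\mathsf q}
\newcommand{\End}{\operatorname{End}}

\title{Drinfel'd Twists for Arbitrary Unitary $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maillet and Sanchez de Santos constructed factorizing $F$-matrices for the
spin-$\frac12$ modules of $Y(sl_2)$ and $U_\q(\widehat{sl}_2)$. We prove that every
unitary meromorphic solution of the Yang-Baxter equation has factorizing
$F$-matrices, for any number of sites, which are regular and invertible wherever
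the $R$-matrices are regular and no two sites coincide. They can be chosen rational
when $R$ is rational or trigonometric. For finite dimensional irreducible modules
of Yangians and quantum affine algebras of any type, this covers every irreducible
tensor product on which an $F$-matrix can exist. For these modules we also give
explicit triangular $F$-matrices and find their exact domain, which can be strictly
smaller. In the resulting basis the Gauss factors of the monodromy matrix have no
exchange terms. Finally we answer the conjecture that a factorizing $F$-matrix
diagonalizes the transfer matrix of the $XXX$ and $XXZ$ chains. For $XXX$ and for
generic anisotropy it holds near generic inhomogeneities, but for three or more
sites it fails at some points and no meromorphic $F$-matrix has this property.
\end{abstract}

\section{Introduction}

The Algebraic Bethe Ansatz \cite{KBI} rests on an $R$-matrix obeying the
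Yang-Baxter equation. In most models this matrix is also unitary, so that
\begin{equation}\label{eq:ybe}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{21}R_{12}=1,
\end{equation}
where each index stands for a vector space together with a spectral parameter.
These relations attach to every permutation $\sigma$ an operator
$R^\sigma_{1\dots n}$ which reorders a tensor product. Guided by Drinfel'd's theory
of twists \cite{Dr2}, Maillet and Sanchez de Santos \cite{MS} asked for invertible
matrices such that
\begin{equation}\label{eq:fact0}
F_{\sigma(1)\dots\sigma(n)}\,R^\sigma_{1\dots n}=F_{1\dots n}
\qquad(\sigma\in S_n),
\end{equation}
and called them \emph{factorizing $F$-matrices}. They posed the problem for
irreducible tensor products of finite dimensional irreducible modules of quantum
affine algebras.

Their main theorem solves it for the spin-$\frac12$ modules of $Y(sl_2)$ and
$U_\q(\widehat{sl}_2)$. The solution is explicit and triangular. It is invertible as
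long as the $R$-matrices are regular and the spectral parameters are distinct. It
diagonalizes the entry $D$ of the monodromy matrix and turns $B$ and $C$ into sums
of one term per site, which led to the computation of form factors \cite{KMT}.

The construction has been extended to higher spins \cite{Ter,Pf}, to the vector
representations of $gl_m$ and $gl(m|k)$ and related vertex models
\cite{ABFR,YZZ,MW,MPZ}, and to the $XYZ$ chain \cite{XYZ}. All these models are of
type $A$. The existence of an $F$-basis in other types is stated as an open problem
in \cite{Qiao}, where a basis with similar properties is built for the
Izergin-Korepin model. Representation theory has supplied a large part of the
answer. A triangular factor of the universal $R$-matrix is a twist between the
standard coproduct and the Drinfel'd coproduct \cite{KT1,EKP}. It is rational on
finite dimensional modules \cite{GTW,Her}, and it reduces $R$ to its abelian part
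(see also \cite{Gal}). For modules coming from quiver varieties, stable envelopes
factorize $R$ itself \cite{MO}.

These constructions hold for generic spectral parameters. At that level mere
existence is formal, since $\sigma\mapsto R^\sigma$ is a Galois cocycle and
Hilbert's Theorem 90 applies. The difficulty lies in the singularities. Already for
two different spins, the triangular twists break down at points where the tensor
product is irreducible, so the theorem of \cite{MS} does not carry over with its
hypotheses.

Our main result, Theorem \ref{th:main}, is that \eqref{eq:fact0} can be solved under
those same hypotheses for \emph{every} unitary $R$-matrix, whether rational,
trigonometric or elliptic. A single $F$-matrix is regular and invertible wherever
the $R$-matrices are regular and no two sites coincide. When $R$ is the permutation
at coinciding parameters, no larger domain is possible. The proof views
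\eqref{eq:fact0} as an isomorphism of vector bundles over an open subset of
$\C^n/S_n\simeq\C^n$ and applies cancellation theorems. It gives no closed formula.

We therefore also construct explicit triangular $F$-matrices for all finite
dimensional irreducible modules of Yangians and quantum affine algebras, twisted
types included, and we determine their exact domain (Theorem \ref{th:tri}). They
have the main properties of the $F$-basis of \cite{MS} (Theorem \ref{th:basis}). In
untwisted types their unipotent part is the twist of \cite{KT1,GTW,Her}, and its
effect on the currents is known in substance. What we add is the rational
factorization of the abelian part, the exact domain, and a proof that uses only
\eqref{eq:ybe}. An example shows that these properties cannot in general be kept
on the larger domain of the main theorem.

Lastly, it is conjectured in \cite[Remark 4.3]{MS} that some factorizing $F$-matrix
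diagonalizes the transfer matrix $A+D$. Theorem \ref{th:conj} shows that this is
true locally and false globally.

The plan of the article is the following. Section 2 fixes the definitions and finds
the necessary conditions on the parameters. Section 3 constructs the triangular
$F$-matrices, and section 4 describes the monodromy matrix in their basis. The main
theorem is proved in section 5, and the transfer matrix is treated in section 6.

\section{Unitary $R$-matrices and factorizing $F$-matrices}

In this section we set up the problem and collect the facts about quantum groups
that we shall quote.

\subsection{The admissible set}

Let $(V^a)$ be a family of finite dimensional complex vector spaces of dimension at
least $2$. A \emph{unitary $R$-matrix} is a family of meromorphic functions
$R^{ab}(z,w)\in\End(V^a\otimes V^b)$ on $\C^2$ satisfying \eqref{eq:ybe}. We call it
\emph{rational} if its entries are rational. This includes trigonometric
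$R$-matrices, written in multiplicative variables. A \emph{site} $i$ has a type
$a_i$, a space $V_i=V^{a_i}$ and a parameter $z_i$. We write
$R_{ij}=R^{a_ia_j}(z_i,z_j)$, acting in $V_i\otimes V_j$, and $P$ denotes the
permutation operator.

An \emph{ordering} is a word $q=(q_1\dots q_n)$ listing the sites, and $\bar q$ is
the reversed word. To the exchange of two adjacent letters, $ij\to ji$, we attach
$R_{ij}$. By \eqref{eq:ybe}, the product of these operators along a chain of
exchanges from $q$ to $p$ depends only on $q$ and $p$. We denote it by $R^p_q$. For
an extra site $0$, the monodromy matrix is
\begin{equation}\label{eq:T}
T_{0,q}=R^{q0}_{0q}=R_{0q_n}\cdots R_{0q_1},\qquad\text{and}\qquad
R^p_q\,T_{0,q}=T_{0,p}\,R^p_q .
\end{equation}

\begin{defi}[\cite{MS}]
Consider generically invertible matrix functions $F^{a_1\dots a_n}(z_1,\dots,z_n)$,
one for each sequence of types. For an ordering $q$, let $F_q$ be the corresponding
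function of $z_{q_1},\dots,z_{q_n}$, acting in $V_{q_1}\otimes\dots\otimes V_{q_n}$,
which we identify with $\bigotimes_iV_i$. These are \emph{factorizing $F$-matrices}
if
\begin{equation}\label{eq:fact}
F_{q'}\,R_{ij}=F_q
\end{equation}
whenever $q'$ is obtained from $q$ by an exchange $ij\to ji$. Equivalently,
$F_pR^p_q=F_q$ for all $p,q$.
\end{defi}

\begin{defi}
The point $z=(z_1,\dots,z_n)$ is \emph{admissible} if all $R_{ij}$, $i\ne j$, are
regular at $z$, and $z_i\ne z_j$ whenever $i\neq j$ and $a_i=a_j$. The set of
admissible points is denoted by $X$.
\end{defi}

\begin{prop}\label{pr:nec}
Suppose that all $F_q$ are regular and invertible at $z$. Then all $R_{ij}$ are
regular at $z$, and there is no pair with $a_i=a_j$, $z_i=z_j$ and $R_{ij}=P_{ij}$.
In particular, if $R^{aa}(w,w)=P$ wherever it is regular, then $z$ is admissible.
\end{prop}
\begin{proof}
We have $R_{ij}=F_{q'}^{-1}F_q$. For a pair as in the statement,
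$F_{q'}=P_{ij}F_qP_{ij}$, so \eqref{eq:fact} reads $P_{ij}F_q=F_q$. This is
impossible for an invertible $F_q$.
\end{proof}

\subsection{Gauss decompositions}

Suppose that each $V^a$ is graded by the integers. For an operator $Y$, let
$Y[\delta]$ be the component which shifts the degree of each site $i$ by $\delta_i$.
All graded operators below preserve the total degree, so that $\sum_i\delta_i=0$. A
\emph{Gauss decomposition} with respect to the site $0$ is a factorization
$Y=Y^+Y^0Y^-$ in which $Y^0$ is invertible and has only components with
$\delta_0=0$, while $Y^--1$ has only components with $\delta_0>0$ and $Y^+-1$ only
components with $\delta_0<0$.

Let $\Pi_m$ and $\Pi_{\ge m}$ be the projectors on degree $m$ and on degree $\ge m$
at the site $0$. By block Gaussian elimination, the decomposition exists if and only
if each truncation $\Pi_{\ge m}Y\Pi_{\ge m}$ is invertible on the image of
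$\Pi_{\ge m}$. It is then unique, and
\begin{equation}\label{eq:gauss}
Y^-=\sum_m\Pi_m\,(\Pi_{\ge m}Y\Pi_{\ge m})^{-1}\,\Pi_{\ge m}Y .
\end{equation}
We always decompose $R_{ij}$ with respect to $i$, and $T_{0,q}$ with respect to $0$.

\begin{defi}\label{def:G}
A rational unitary $R$-matrix is \emph{of Gauss type} if it preserves the total
degree, has a Gauss decomposition over $\C(z,w)$, and there are commutative unital
algebras $\mathcal C^a$ of degree preserving endomorphisms of $V^a$ with
$(R^{ab})^0\in\mathcal C^a\otimes\mathcal C^b\otimes\C(z,w)$. We then denote by
$\Omega\subset X$ the set of admissible points at which every $R_{ij}$ has a Gauss
decomposition.
\end{defi}

Inverting the decomposition of $R_{12}$ gives that of $R_{21}$. Hence
\begin{equation}\label{eq:unit0}
R^0_{21}R^0_{12}=1 .
\end{equation}

\subsection{Yangians and quantum affine algebras}\label{ss:qg}

Consider the Yangian of a simple Lie algebra, or a quantum affine algebra with $\q$
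not a root of unity (and transcendental, in the twisted types). Let the $V^a$ be
nontrivial finite dimensional irreducible modules, one from each class modulo shifts
of the spectral parameter. We quote two facts.
\begin{itemize}
\item[(K1)] The $R$-matrix of $V^a(z)\otimes V^b(w)$, normalized to fix the product
of the highest weight vectors, is rational in $z-w$ or in $z/w$. It preserves
weights and satisfies \eqref{eq:ybe}. Up to a scalar formal series it is the image
of the universal $R$-matrix \cite{Dr1,FR,DM}.
\item[(K2)] The universal $R$-matrix is a product
$\mathcal R^+\mathcal R^0\mathcal R^-$. Here $\mathcal R^+-1$ strictly raises and
$\mathcal R^--1$ strictly lowers the weight in the first factor, and $\mathcal R^0$
is a series in the Drinfel'd-Cartan generators, which commute on these modules. See
\cite{GTW} for Yangians, \cite{KT2} for untwisted types and \cite{Dam} for twisted
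types.
\end{itemize}
The degree of a weight vector is the height of the highest weight minus its weight.
(With the opposite convention for the coproduct, reverse the sign of the degree.)

\begin{prop}\label{pr:qg}
These $R$-matrices are of Gauss type. If $V_1(z_1)\otimes\dots\otimes V_n(z_n)$ is
irreducible, then $z$ is admissible unless two of the pairs $(a_i,z_i)$ coincide. In
that case no factorizing $F$-matrices are regular and invertible at $z$.
\end{prop}
\begin{proof}
By (K1) and (K2), $R_{12}$ has a Gauss decomposition over a field of formal series.
Its factors are rational because $R_{12}$ is. We take for $\mathcal C^a$ the image of
the Drinfel'd-Cartan subalgebra.

In an irreducible product, two adjacent factors have an irreducible product. If
their $R$-matrix had a pole, its leading coefficient would give a nonzero intertwiner
killing the product of the highest weight vectors. So it is regular, and it gives an
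isomorphism onto the exchanged product. Repeating this, we see that all $R_{ij}$ are
regular. If $(a_i,z_i)=(a_j,z_j)$, then $R_{ij}=P_{ij}$ by Schur's lemma, and
Proposition \ref{pr:nec} applies.
\end{proof}

\section{Triangular factorizing $F$-matrices}

Throughout this section and the next, $R$ is of Gauss type. We first twist $R$ into
$R^0$, and then factorize $R^0$.

\subsection{Gauss decomposition of the monodromy matrix}

An operator $Y$ is \emph{$q$-triangular} if $Y[\delta]=0$ unless
$\delta_{q_1}+\dots+\delta_{q_k}\ge0$ for every $k$. It is \emph{$q$-unipotent} if
moreover $Y[0]=1$. It is \emph{diagonal} if $Y=Y[0]$, so that in sections 3 and 4
this word means block diagonal.

The operators whose components lie in a convex cone containing no line form an
algebra, on which $Y\mapsto Y[0]$ is a homomorphism with nilpotent kernel. If $Y[0]$
is invertible, $Y$ is invertible in this algebra. If $Y[0]=1$, Gaussian elimination
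can be carried out inside the algebra, so $Y$ has a Gauss decomposition whose factors
lie in the algebra and have diagonal part $1$.

An operator which is both $q$-triangular and $\bar q$-triangular is diagonal. It
follows that a factorization $K\Delta J$, with $K$ $\bar q$-unipotent, $\Delta$
diagonal and invertible, and $J$ $q$-unipotent, is unique.

\begin{lem}\label{le:T}
$T_{0,q}$ has a Gauss decomposition. The factor $T^-_{0,q}$ is $(0q)$-unipotent,
$T^+_{0,q}$ is $(q0)$-unipotent, and $T^0_{0,q}$ is $(0q)$-triangular with diagonal
part
\[
\mathcal D_{0,q}=R^0_{0q_n}\cdots R^0_{0q_1}.
\]
The three factors are polynomials in the $R^\pm_{0j}$, the $(R^0_{0j})^{\pm1}$ and
the projectors $\Pi_m$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $q=(1\dots n)$ and
$U=T_{0,1\dots n-1}$. Then
\[
T_{0,q}=R^+_{0n}R^0_{0n}\;Y\;U^0U^-,\qquad Y=R^-_{0n}U^+ .
\]
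Both factors of $Y$ have diagonal part $1$ and components in the cone
\[
\delta_1+\dots+\delta_k\ge0\quad(1\le k<n),\qquad\delta_n\le0 ,
\]
which contains no line. So $Y=Y^+Y^0Y^-$ with factors of the same kind. A point of
this cone satisfies the inequalities for the ordering $0q$ if $\delta_0\ge0$, and
those for $q0$ if $\delta_0\le0$. Therefore
\[
T^+_{0,q}=R^+_{0n}R^0_{0n}Y^+(R^0_{0n})^{-1},\qquad
T^0_{0,q}=R^0_{0n}Y^0U^0,\qquad
T^-_{0,q}=(U^0)^{-1}Y^-U^0U^-
\]
have the stated properties.
\end{proof}

By \eqref{eq:T} and the uniqueness of the Gauss decomposition,
\begin{equation}\label{eq:RTe}
R^p_q\,T^\epsilon_{0,q}=T^\epsilon_{0,p}\,R^p_q\qquad(\epsilon=+,0,-).
\end{equation}

\subsection{The unipotent twist}

Put $J=1$ for a single site, and
\begin{equation}\label{eq:J}
J_{0q}=J_q\,T^-_{0,q},\qquad\text{so that}\qquad
J_{1\dots n}=T^-_{n-1,n}\cdots T^-_{2,3\dots n}\,T^-_{1,2\dots n}.
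\end{equation}
Each factor is given by \eqref{eq:gauss}. By Lemma \ref{le:T}, $J_q$ is
$q$-unipotent and regular on $\Omega$. The next proof compares two opposite
triangularities, an idea taken from \cite[Proposition 4.3]{MS}.

\begin{prop}\label{pr:J}
We have
\begin{align}
J_q\,T^0_{0,q}\,J_q^{-1}&=\mathcal D_{0,q},\label{eq:J1}\\
J_{q0}&=J_q\,(T^+_{0,q})^{-1},\label{eq:J2}\\
J_{q'}\,R_{ij}&=R^0_{ij}\,J_q\label{eq:J3}
\end{align}
for every exchange $ij\to ji$ taking $q$ to $q'$.
\end{prop}
\begin{proof}
Let $W_q=R^{\bar q}_q$. We show by induction on the length of $q$ that
\begin{equation}\label{eq:W}
W_q=K_q\Delta_qJ_q ,
\end{equation}
with $K_q$ $\bar q$-unipotent and $\Delta_q$ diagonal and invertible. This is trivial
for one site. Assume it for $q$. Then \eqref{eq:RTe} gives
\[
\Delta_q\,J_qT^0_{0,q}J_q^{-1}=K_q^{-1}T^0_{0,\bar q}K_q\,\Delta_q .
\]
Both sides have $\delta_0=0$. The left side is $q$-triangular and the right side is
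$\bar q$-triangular, so both are diagonal. Hence $J_qT^0_{0,q}J_q^{-1}$ equals its
diagonal part, which is \eqref{eq:J1}. Using \eqref{eq:RTe} again,
\[
W_{0q}=W_qT_{0,q}=T^+_{0,\bar q}\,W_q\,T^0_{0,q}T^-_{0,q}
=\bigl(T^+_{0,\bar q}K_q\bigr)\bigl(\Delta_q\mathcal D_{0,q}\bigr)J_{0q}.
\]
This is \eqref{eq:W} for $0q$, with $K_{0q}=T^+_{0,\bar q}K_q$.

Since $W_{\bar q}=W_q^{-1}$, the uniqueness of \eqref{eq:W} gives
$K_q=J_{\bar q}^{-1}$. The recursion for $K$ then becomes \eqref{eq:J2}.

For two sites, $J_{ij}=R^-_{ij}$ and $J_{ji}=(R^+_{ij})^{-1}$, so \eqref{eq:J3}
holds. With more sites, the exchanged pair avoids the first letter or the last one.
If $q=0p$ and $q'=0p'$, then by \eqref{eq:RTe} and induction
\[
J_{q'}R_{ij}=J_{p'}T^-_{0,p'}R_{ij}=J_{p'}R_{ij}T^-_{0,p}=R^0_{ij}J_q .
\]
If $q=p0$, the same computation applies with \eqref{eq:J2} in place of \eqref{eq:J}.
\end{proof}

\subsection{Factorization of the abelian part}

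\begin{lem}\label{le:ab}
Let $\mathcal A$ be a finite dimensional commutative local $\C$-algebra with an
automorphism $x\mapsto x'$ of square $1$. Let $\rho(z,w)\in\mathcal A$ be rational,
with $\rho(w,z)'\rho(z,w)=1$. Then there is a rational $\varphi(z,w)\in\mathcal A$
with
\[
\varphi(w,z)'\rho(z,w)=\varphi(z,w),
\]
which is regular and invertible wherever $z\ne w$ and $\rho$ is regular and
invertible. If $\rho$ depends only on $z-w$, so does $\varphi$.
\end{lem}
\begin{proof}
Write $\rho=ru$ with $r$ scalar and $u-1$ nilpotent. Then $r(w,z)r(z,w)=1$ and
$u(w,z)'=u(z,w)^{-1}$. Let $r=g/\tilde g$ with $g,\tilde g$ coprime polynomials. From
$g(z,w)g(w,z)=\tilde g(z,w)\tilde g(w,z)$ we see that $\tilde g(z,w)$ and $g(w,z)$
divide each other. Hence $r=(-1)^kg(z,w)/g(w,z)$ with $k=0$ or $1$, and we take
\begin{equation}\label{eq:phi}
\varphi=(z-w)^k\,g(z,w)\,u^{1/2}.
\end{equation}
Here $u^{1/2}$ is the binomial series in $u-1$, which terminates. The polynomial $g$
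does not vanish where $r$ is regular and nonzero. We take $g=1$ if $r=1$.
\end{proof}

Choose a total order on the set of all primitive idempotents $e_\alpha$ of all the
algebras $\mathcal C^a$. Define
$f_{12}\in\mathcal C^{a_1}\otimes\mathcal C^{a_2}\otimes\C(z_1,z_2)$ on the block
$e_\alpha\otimes e_\beta$ by
\begin{equation}\label{eq:f}
f_{12}=1\quad(\alpha<\beta),\qquad f_{12}=R^0_{12}\quad(\alpha>\beta),\qquad
f_{12}=\varphi\quad(\alpha=\beta).
\end{equation}
In the last case $a_1=a_2$, and $\varphi$ is given by Lemma \ref{le:ab} for this
block of $R^0_{12}$, the automorphism being the flip of the two factors. By
\eqref{eq:unit0},
\begin{equation}\label{eq:ff}
f_{21}R^0_{12}=f_{12}.
\end{equation}
All the operators $f_{ij}$ and $R^0_{kl}$ commute with each other.

\begin{theo}\label{th:tri}
Let $R$ be of Gauss type. The matrices
\begin{equation}\label{eq:F}
F_{1\dots n}=\Bigl(\prod_{i<j}f_{ij}\Bigr)\;
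T^-_{n-1,n}\cdots T^-_{2,3\dots n}\,T^-_{1,2\dots n}
\end{equation}
are rational factorizing $F$-matrices. Each $F_q$ is $q$-triangular, and is regular
and invertible on $\Omega$.

Conversely, let $G_q$ be any $q$-triangular factorizing $F$-matrices. Then
$G_q=SF_q$, with $S$ diagonal and independent of $q$. If all $G_q$ are regular and
invertible at an admissible point, this point lies in $\Omega$.
\end{theo}
\begin{proof}
Equation \eqref{eq:fact} follows from \eqref{eq:J3} and \eqref{eq:ff}. The regularity
follows from Lemmas \ref{le:T} and \ref{le:ab}.

By \eqref{eq:fact}, $S=G_qF_q^{-1}$ does not depend on $q$. It is thus both
$q$-triangular and $\bar q$-triangular, and so diagonal.

Finally take $q=ijp$ and $q'=jip$. The three operators in $G_{q'}R_{ij}=G_q$ are
triangular for the ordering in which $i$ and $j$ are merged into one site. On such
operators, keeping only the components with $\delta_k=0$ for all $k\neq i,j$ is a
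homomorphism. It gives $R_{ij}=H'^{-1}H$, where $H$ never lowers and $H'$ never
raises the degree of the site $i$. So $R_{ij}$ has a Gauss decomposition.
\end{proof}

By Proposition \ref{pr:qg}, the theorem applies to all the modules of section
\ref{ss:qg}. They include the vector representations of the orthogonal and
symplectic series and the Izergin-Korepin model.

\section{The monodromy matrix in the $F$-basis}

We now show that the matrices \eqref{eq:F} simplify the monodromy matrix as they do
for spin $\frac12$. Put $\hat T^\epsilon_{0,q}=F_qT^\epsilon_{0,q}F_q^{-1}$. For a
subset $I$ of the sites of $q$, let $Y|_I$ be the sum of the components of $Y$ with
$\delta_j=0$ for all $j\notin I\cup\{0\}$, and set
\[
\Phi_I=\prod_{i\in I,\ j\notin I}f_{ij},\qquad
\Psi_I=\prod_{i\in I,\ j\notin I}f_{ji},
\]
where $j$ runs over the sites of $q$.

\begin{theo}\label{th:basis}
The operators $\hat T^\epsilon_{0,q}$ do not depend on the ordering $q$, and:
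\begin{itemize}
\item[(i)] $\hat T^0_{0,q}=\prod_iR^0_{0i}$.
\item[(ii)] Every component of $\hat T^-_{0,q}$ has $\delta_j\le0$ at all sites
$j\ne0$. Every component of $\hat T^+_{0,q}$ has $\delta_j\ge0$ at all sites $j\ne0$.
\item[(iii)] $\hat T^-_{0,q}|_I=\Phi_I\hat T^-_{0,I}\Phi_I^{-1}$ and
$\hat T^+_{0,q}|_I=\Psi_I\hat T^+_{0,I}\Psi_I^{-1}$.
\end{itemize}
\end{theo}
\begin{proof}
The independence of $q$ follows from \eqref{eq:fact} and \eqref{eq:RTe}, and (i)
follows from \eqref{eq:J1}. The operator $\hat T^-_{0,q}$ is $(0q)$-triangular for
every $q$, and putting $j$ last gives $\delta_j\le0$. Likewise $\hat T^+_{0,q}$ is
$(q0)$-triangular, and putting $j$ first gives $\delta_j\ge0$. This proves (ii).

For (iii), equations \eqref{eq:J} and \eqref{eq:J2} give
\[
J_qT^-_{0,q}J_q^{-1}=J_{0q}J_q^{-1},\qquad J_qT^+_{0,q}J_q^{-1}=J_qJ_{q0}^{-1}.
\]
By \eqref{eq:J2}, $J_{pj}$ has $\delta_j\le0$, and its part with $\delta_j=0$ is
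$J_p$. On operators with $\delta_j\le0$, taking this part is a homomorphism. Choose
$q$ with the sites of $I$ first, and remove the other sites one by one from the end.
We get $(J_{0q}J_q^{-1})|_I=J_{0I}J_I^{-1}$. It remains to conjugate by the product
of the $f$'s. The factors with both indices outside $I$ drop out, which gives the
first formula. For the second, put the sites of $I$ last and use \eqref{eq:J} to
remove the others from the beginning.
\end{proof}

Thus there are no exchange terms, raising the degree at one site of the chain and
lowering it at another. The part $Y^{(k)}$ of a Gauss factor with $\delta_0=k$ changes
the degree of at most $|k|$ sites of the chain. For $|k|=1$ we obtain one term per
site.

\begin{cor}\label{co:one}
\[
(\hat T^-_{0,q})^{(1)}=\sum_i\Phi_{\{i\}}\,(R^-_{0i})^{(1)}\,\Phi_{\{i\}}^{-1},\qquad
(\hat T^+_{0,q})^{(-1)}=\sum_i\Psi_{\{i\}}\,(R^+_{0i})^{(-1)}\,\Psi_{\{i\}}^{-1}.
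\]
\end{cor}

The generating matrix of scalar products factorizes as well. Here the site $0$ plays
the role of the quantum space.

\begin{prop}
Suppose that the subspace of lowest degree of $V_0$ is spanned by a vector
$|0\rangle$, with dual $\langle0|$. Then
\[
F_{1\dots n}\,\langle0|R_{10}\cdots R_{n0}|0\rangle\,F_{1\dots n}^{-1}
=\bigotimes_i\,\langle0|R_{i0}|0\rangle .
\]
\end{prop}
\begin{proof}
We have $R_{10}\cdots R_{n0}=T^{-1}$ with $T=T_{0,1\dots n}$. The factor $T^+$ fixes
$|0\rangle$ and $T^-$ fixes $\langle0|$, so
$\langle0|T^{-1}|0\rangle=\langle0|(T^0)^{-1}|0\rangle$. Now apply Theorem
\ref{th:basis}(i).
\end{proof}

\begin{rem}
For the six-vertex $R$-matrix, with the usual weights $1,b,c$ and the idempotents
ordered by degree, $f_{12}=\operatorname{diag}(1,1,b,1)$. Formula \eqref{eq:F} is then
the $F$-matrix of \cite[Proposition 3.6]{MS}. Since $D=T^0_{22}$, $C=DT^-_{21}$ and
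$B=T^+_{12}D$, Corollary \ref{co:one} gives the formulas of
\cite[Proposition 5.3]{MS} for $B$ and $C$.
\end{rem}

\begin{rem}\label{re:ex}
The set $\Omega$ can be strictly smaller than $X$. Take $Y(sl_2)$ with the spins
$\frac12$ and $1$. With $u=z_1-z_2$,
\[
R_{12}=\frac{u+\eta/2+\eta\,\vec\sigma\cdot\vec S}{u+3\eta/2},
\]
so that $X$ is given by $u\ne\pm3\eta/2$. The block in which the first spin is down
is proportional to $u+\eta/2-\eta S^z$, which is singular at $u=\pm\eta/2$. There the
tensor product is irreducible, but no triangular $F$-matrix exists.

Dropping triangularity does not save the $F$-basis. In degree one, the operator
$D(\lambda)$ of this chain is proportional to a triangular $2\times2$ matrix with
diagonal entries
\[
(\lambda-z_1+\eta)(\lambda-z_2-\eta/2),\qquad(\lambda-z_1)(\lambda-z_2+\eta/2),
\]
and a nonzero multiple of $\eta^2$ off the diagonal. At $u=\eta/2$ it is a Jordan
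block.
\end{rem}

\section{Factorizing $F$-matrices on the whole admissible set}

Our aim in this section is to remove all the singularities which Proposition
\ref{pr:nec} does not force. No grading is assumed.

\begin{theo}\label{th:main}
Every unitary $R$-matrix has factorizing $F$-matrices, for all $n$, which are
holomorphic and invertible on the whole admissible set $X$. If $R$ is rational, they
can be chosen rational. If $R$ commutes with the diagonal action of a torus on the
spaces $V^a$, they can at the same time be chosen to commute with it.
\end{theo}

With Proposition \ref{pr:qg}, this settles the existence problem over the whole range
for which it was posed in \cite{MS}.

\begin{cor}
For the modules of section \ref{ss:qg}, there are rational, weight preserving
factorizing $F$-matrices which are regular and invertible at every $z$ such that
$V_1(z_1)\otimes\dots\otimes V_n(z_n)$ is irreducible and the pairs $(a_i,z_i)$ are
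distinct. The last condition cannot be removed.
\end{cor}

\subsection{Reduction to a vector bundle}

\begin{lem}\label{le:types}
It is enough to prove Theorem \ref{th:main} when all sites have the same type.
\end{lem}
\begin{proof}
Order the set of types. Let $q^*$ be the word $q$ sorted by type, keeping the order
of the sites within each type. Let $F_{q^*}$ be the tensor product of the
$F$-matrices of the separate types, and put $F_q=F_{q^*}R^{q^*}_q$. It is regular and
invertible on $X$. An exchange of two sites of different types does not change $q^*$,
so \eqref{eq:fact} holds for it. An exchange of two sites of the same type induces
the same adjacent exchange in $q^*$, and \eqref{eq:fact} follows from the case of one
type.
\end{proof}

From now on there is one space $V$, and $n\geq2$. Choose an entire function $d(z,w)$,
polynomial if $R$ is rational, such that $dR$ is holomorphic and the zeros of $d$ are
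exactly the singular points of $R$. Then $X=\{\Theta\ne0\}$, where
\[
\Theta=\prod_{i\ne j}(z_i-z_j)\,d(z_i,z_j).
\]
The group $S_n$ acts freely on $X$, and $\Theta$ is symmetric. The elementary
symmetric functions therefore identify $U=X/S_n$ with the complement of a
hypersurface in $\C^n$.

Let $W\subset V^{\otimes n}$ be a weight space of the torus (the whole space if the
torus is trivial). Then
\begin{equation}\label{eq:rank}
\dim W=1\qquad\text{or}\qquad\dim W\ge n .
\end{equation}
Indeed, if $W$ contains a product $V_{\mu_1}\otimes\dots\otimes V_{\mu_n}$ of weight
spaces with the $\mu_i$ not all equal, it contains at least $n$ distinct
rearrangements of it. Otherwise $W=V_\mu^{\otimes n}$.

Let $s_i$ exchange $z_i$ and $z_{i+1}$, and put $P_i=P_{i,i+1}$ and
$\check R_i(z)=P_iR_{i,i+1}(z_i,z_{i+1})$. Equation \eqref{eq:fact} for
$F=F_{1\dots n}$ reads
\begin{equation}\label{eq:equiv}
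F(s_iz)\,\check R_i(z)=P_i\,F(z).
\end{equation}
By \eqref{eq:ybe}, the operators
\[
(\tau_i\phi)(z)=\check R_i(s_iz)\,\phi(s_iz)
\]
define an action of $S_n$ on the $W$-valued functions on $X$. For the vector
representation of $gl_m$, this action and its invariants are studied in \cite{GRTV};
a different bundle attached to $R$-matrices appears in \cite{Et}. Since $S_n$ acts
freely on $X$, the invariant functions are the sections of a vector bundle $E_R$ on
$U$, whose pull-back to $X$ is $X\times W$. It is algebraic when $R$ is rational, by
Galois descent. Replacing $R$ by $1$ gives a second bundle $E_1$ on the same $U$.

\begin{lem}\label{le:red}
If $E_R$ and $E_1$ are trivial, then \eqref{eq:equiv} has a solution on $W$ which is
holomorphic and invertible on $X$. It is rational if the bundles are algebraically
trivial.
\end{lem}
\begin{proof}
Trivializations are invertible matrix functions $M_R$ and $M_1$ on $X$ whose columns
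are invariant. This means that $M_R(s_iz)=\check R_i(z)M_R(z)$ and
$M_1(s_iz)=P_iM_1(z)$. Take $F=M_1M_R^{-1}$.
\end{proof}

\subsection{Rational and trigonometric $R$-matrices}

We use the following cancellation theorem: \emph{over a smooth affine $\C$-algebra of
dimension $m$, every stably free module of rank $r\ge m-1$ is free.} It is due to
Bass \cite{Bass} for $r>m$, to Suslin \cite{Sus} for $r=m$, and to Fasel, Rao and
Swan \cite{FRS} for $r=m-1$.

\begin{lem}\label{le:alg}
On the complement of an algebraic hypersurface in $\C^m$, every algebraic vector
bundle of rank $1$ or of rank at least $m-1$ is trivial.
\end{lem}
\begin{proof}
The module of sections is projective, and it is the localization of a finitely
generated module over the polynomial ring. The latter has a finite free resolution by
the syzygy theorem. After localization this resolution splits, so the module of
sections is stably free. In rank $1$ it is then free, by taking determinants. In the
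other ranks we apply the cancellation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for rational $R$]
By \eqref{eq:rank} and Lemma \ref{le:alg} with $m=n$, the bundles $E_R$ and $E_1$ are
trivial for each $W$. Lemmas \ref{le:red} and \ref{le:types} finish the proof.
\end{proof}

The full strength of Lemma \ref{le:alg} gives two refinements.

\begin{prop}\label{pr:ref}
Let $R$ be rational.
\begin{itemize}
\item[(i)] Suppose that $R$ also depends rationally on a parameter $\eta$, and that
at $\eta=0$ it is regular and equal to $1$ for all $z\ne w$. Then the $F$-matrices of
Theorem \ref{th:main} can be chosen rational in $(z,\eta)$, regular and invertible at
all admissible $(z,\eta)$, and equal to $1$ at $\eta=0$.
\item[(ii)] Suppose that $R$ depends only on $z-w$ and commutes with the diagonal
action of a reductive group $G$. Then there are rational factorizing $F$-matrices,
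regular and invertible on $X$, which depend only on the differences $z_i-z_j$ and
commute with $G$.
\end{itemize}
\end{prop}
\begin{proof}
The construction of Lemma \ref{le:types} preserves these properties, so we consider
one type.

(i) Treat $\eta$ as one more coordinate. Then $U\subset\C^{n+1}$, and Lemma
\ref{le:alg} still applies by \eqref{eq:rank}. Let $F(z,\eta)$ be the resulting
solution. If $(z,\eta)$ is admissible, so is $(z,0)$. Moreover $F(z,0)$ solves
\eqref{eq:equiv} with $R=1$. Hence $F(z,0)^{-1}F(z,\eta)$ is a solution with the
required properties.

(ii) Replace $W$ by the multiplicity space in $V^{\otimes n}$ of an irreducible
$G$-module, and work on the hyperplane $\sum z_i=0$. Now $U\subset\C^{n-1}$, so the
previous argument applies if $\dim W=1$ or $\dim W\ge n-2$. We extend the solution to
$X$ by translation invariance.

There remains the case $2\le\dim W<n-2$, in which $n\ge5$. Every irreducible
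representation of $S_n$ of dimension less than $n-1$ is then one dimensional, so even
permutations act trivially on $W$. They are transitive on ordered pairs of sites.
Hence on $W$ all the $R_{ij}(u)$ act by one matrix $\rho(u)$, and all the $P_{ij}$ by
one matrix. Since $R_{12}(u)$ commutes with $R_{34}(v)$ and with $P_{34}$, the
matrices $\rho(u)$ commute with each other and with the $P_{ij}$. Also
$\rho(-u)\rho(u)=1$. Apply Lemma \ref{le:ab}, with the trivial automorphism, to each
local factor of the algebra generated by the $\rho(u)$. It gives $\varphi$ with
$\varphi(-u)\rho(u)=\varphi(u)$, and $F=\prod_{i<j}\varphi(z_i-z_j)$ solves
\eqref{eq:equiv} on $W$.
\end{proof}

Each part applies to every Yangian. Even for the $XXX$ chain, part (ii) gives
something that the $F$-matrix of \cite{MS} does not, since the latter does not commute
with the total spin.

\subsection{Meromorphic $R$-matrices}

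We use standard facts on Stein manifolds \cite{For}. Besides Cartan's Theorems A and
B, these are that a Stein manifold of dimension $n$ has the homotopy type of a CW
complex of dimension at most $n$, and Grauert's theorem that a topologically trivial
holomorphic vector bundle on it is holomorphically trivial.

\begin{lem}\label{le:an}
Let $U\subset\C^n$ be the complement of the zero set of an entire function. Let
$\mathcal L$ be a coherent sheaf on $\C^n$ whose restriction to $U$ is a vector bundle
$E$ of rank $r$, with $r=1$ or $r\ge n$. Then $E$ is holomorphically trivial.
\end{lem}
\begin{proof}
As $U$ is Stein, it is enough to find a continuous trivialization. Let $B_k$ be the
open ball of radius $k$, and $U_k=U\cap B_k$. On $B_k$ the sheaf $\mathcal L$ has a
finite resolution by free sheaves of finite rank. This follows from Theorem A and the
syzygy theorem, the last term being free by Grauert's theorem.

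On $U_k$ the augmented resolution is an exact complex of vector bundles. Let
$\partial$ be its differential and $s$ a continuous contracting homotopy. Since
$(\partial+s)^2=1+s^2$ is unipotent, $\partial+s$ is an isomorphism between the even
and odd parts of the complex. This is a stable trivialization of $E$ over $U_k$. Its
homotopy class does not depend on $s$, because contracting homotopies form an affine
space.

Its stable homotopy class does not depend on the resolution either. Indeed, by Theorem
B and Schanuel's lemma, two resolutions over $B_k$ become isomorphic after adding
complexes of the form $\mathcal O\xrightarrow{1}\mathcal O$. The isomorphism consists
of invertible matrix functions on the whole ball, which are homotopic to the identity.
In particular, the classes obtained for different $k$ are compatible with restriction.

The inclusion $GL_r(\C)\subset GL_{r'}(\C)$ is $2r$-connected for $r'>r$, and $U_k$ is
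Stein. So for $r\ge n$ a stable class over $U_k$ contains exactly one homotopy class of
true trivializations. For $r=1$ we obtain such a class by taking determinants. We thus
have trivializations $\phi_k$ over $U_k$ such that $\phi_{k+1}|_{U_k}$ is homotopic to
$\phi_k$.

Take a cut-off function equal to $1$ on $B_{k-1}$ and with compact support in $B_k$,
and use it as the time parameter of this homotopy. This deforms $\phi_{k+1}$ so that it
agrees with $\phi_k$ on $U_{k-1}$. Doing so for $k=2,3,\dots$ in turn gives a
trivialization over $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in general]
Consider the finitely many functions $\sum_{\sigma\in S_n}\tau_\sigma(gw)$, where $w$
runs over a basis of $W$ and $g$ over a basis of $\C[z_1,\dots,z_n]$ as a module over
the symmetric polynomials. They generate $E_R$ on $U$, because averaging projects onto
the invariants. After multiplication by a power of $\Theta$ they are holomorphic on
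$\C^n$. They then span a coherent subsheaf of the direct image of $\mathcal O\otimes W$
on $\C^n/S_n$, and this subsheaf extends $E_R$. By \eqref{eq:rank} and Lemma
\ref{le:an}, $E_R$ is trivial. The same holds for $E_1$, and Lemmas \ref{le:red} and
\ref{le:types} apply.
\end{proof}

\begin{rem}
This covers the elliptic $R$-matrices of Baxter and Belavin. When $R$ is not rational,
the proof says nothing about the behaviour of $F$ at the boundary of $X$. In no case do
we claim that these $F$-matrices are the images of a universal twist.
\end{rem}

\section{Factorizing $F$-matrices and the transfer matrix}

We return to the spin-$\frac12$ chains of length $N$, with inhomogeneities $\xi_i$, in
order to answer the conjecture of \cite{MS}. The weights of the $R$-matrix are $1$ and
\[
b(\lambda,\mu)=\frac{\operatorname{s}(\lambda-\mu)}{\operatorname{s}(\lambda-\mu+\eta)},
\qquad
c(\lambda,\mu)=\frac{\operatorname{s}(\eta)}{\operatorname{s}(\lambda-\mu+\eta)},
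\]
where $\operatorname{s}(u)=u$ for $XXX$, $\operatorname{s}(u)=\sinh u$ for $XXZ$, and
$\operatorname{s}(\eta)\neq0$. We set $\q=1$ in the first case and $\q=e^\eta$ in the
second. The transfer matrix is $t(\lambda)=A(\lambda)+D(\lambda)$. We call $\xi$
\emph{allowed} if it satisfies the hypotheses of \cite{MS}, namely
$\xi_i-\xi_j\ne0,\pm\eta$ for $i\neq j$ (modulo $i\pi$ for $XXZ$). A matrix
\emph{diagonalizes $t$} if it conjugates all the $t(\lambda)$ into diagonal matrices.

\begin{theo}\label{th:conj}
\begin{itemize}
\item[(i)] Consider the $XXX$ chain, or the $XXZ$ chain with $\eta$ real or imaginary,
or with $\q$ outside a finite set depending on $N$. Every $\xi$ outside an analytic
hypersurface has a permutation invariant neighbourhood on which a holomorphic
factorizing $F$-matrix diagonalizes $t$.
\item[(ii)] Let $N\ge3$, and consider the $XXX$ chain or the $XXZ$ chain with $\q$ not
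a root of unity. There is an allowed $\xi$ at which no matrix diagonalizes $t$.
Moreover, no generically invertible matrix which is meromorphic in $\xi\in\C^N$
diagonalizes $t$.
\end{itemize}
\end{theo}

Generic diagonalizability, on which (i) rests, is a weak form of the completeness of
the Bethe Ansatz (see \cite{MTV} for much stronger results in the $XXX$ case). For (ii)
we need a double root of the one-particle Bethe equation. From now on put
$d(v)=\prod_ib(v,\xi_i)$.

\begin{lem}\label{le:double}
Under the hypotheses of (ii), there are $v$ and an allowed $\xi$ such that all
$\beta_i=b(v,\xi_i)$ are finite and nonzero, $d(v)=1$ and $d'(v)=0$.
\end{lem}
\begin{proof}
Let $\gamma=\q+\q^{-1}$. For fixed $v$, the $\beta_i$ can take any values in
$\C^*\setminus\{\q^{\pm1}\}$. A direct computation gives
\[
\partial_v\log\beta_i=-\partial_{\xi_i}\log\beta_i
=\frac{\beta_i+\beta_i^{-1}-\gamma}{\operatorname{s}(\eta)}\ne0 .
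\]
Also, $\xi_j=\xi_i+\eta$ if and only if $\beta_j+\beta_i^{-1}=\gamma$. So we need a zero
of $L=\sum_i(\beta_i+\beta_i^{-1}-\gamma)$ on the torus $\prod\beta_i=1$, outside the
irreducible hypersurfaces
\[
\beta_i=\beta_j,\qquad\beta_i=(\gamma-\beta_j)^{-1},\qquad\beta_i=\q^{\pm1}
\qquad(i\ne j).
\]
As $L$ is not a monomial, its zero set is a nonempty hypersurface. It is therefore
enough to check that $L$ does not vanish identically on any of those listed.

Choose $k\ne i,j$, and put $\beta_k=(\beta_i\beta_j)^{-1}$ and $\beta_l=1$ for the other
indices. Let $\beta_j\to0$, with $\beta_i$ given by the equation of the hypersurface.
Then $\beta_jL$ tends to $\infty$, $1+\gamma$ and $1+\q^{\mp1}$ in the three cases. None
of these is zero, since $\q$ is $1$ or is not a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conj}]
(i) Multiplied by its denominator, $t(\lambda)$ is a polynomial of degree at most $N$ in
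$\lambda$ (or in $e^{2\lambda}$), whose leading coefficient is a function of the total
spin $S^z$. By interpolation it is enough to diagonalize the commuting operators $S^z$
and
\[
t(\xi_i)=R_{i,i-1}\cdots R_{i1}\,R_{iN}\cdots R_{i,i+1}.
\]
If $\eta$ is imaginary and $\xi$ is real, or the other way round, the $R_{ij}$ are
unitary for the standard Hermitian product. So the $t(\xi_i)$ are diagonalizable there.
For $XXX$, any $\eta$ can be made imaginary by rescaling.

The $t(\xi_i)$ are rational in the $\xi_j$ (or in the $e^{\xi_j}$ and $\q$), and these
points are Zariski dense. Hence each $t(\xi_i)$ is annihilated by the square-free part
of its characteristic polynomial. The family is thus simultaneously diagonalizable over
a finite extension of the field of rational functions. This holds for fixed real or
imaginary $\eta$. It also holds with $\q$ as a variable, and then for all but finitely
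many values of $\q$.

Near any $\xi$ outside a suitable permutation invariant hypersurface, we therefore have
a holomorphic invertible matrix $F_q$ diagonalizing $t$, for the ordering
$q=(1\dots N)$. Shrink the neighbourhood so that its $N!$ permuted copies are disjoint,
and define $F$ on the other copies by $F_p=F_qR^q_p$. It is factorizing, and it
diagonalizes $t$ by \eqref{eq:T}.

(ii) Let $|0\rangle$ be the ferromagnetic state and $w(v)=B(v)|0\rangle$. This vector is
nonzero when the $\beta_i$ are finite and nonzero. The commutation relations of $A$ and
$D$ with $B$ \cite{KBI}, together with $d(\xi_1)=0$, give
\begin{equation}\label{eq:aba}
t(\xi_1)\,w(v)=\frac{w(v)}{b(v,\xi_1)}
+\bigl(1-d(v)\bigr)\frac{c(\xi_1,v)}{b(\xi_1,v)}\,w(\xi_1).
\end{equation}
Take $v$ and $\xi$ from Lemma \ref{le:double}, and let $Z=t(\xi_1)-\beta_1^{-1}$.
Equation \eqref{eq:aba} and its derivative in $v$ give $Zw=0$ and
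$Z\,\partial_vw=(\partial_v\beta_1^{-1})\,w\ne0$. So $t(\xi_1)$ has a nontrivial Jordan
block.

Suppose now that a meromorphic matrix diagonalizes $t$. Then all the eigenvalues of
$t(\xi_1)$ lie in the field $\mathcal M$ of meromorphic functions of $\xi$. Put $x=v$ and
$y_i=\xi_i$ for $XXX$, and $x=e^{2v}$ and $y_i=e^{2\xi_i}$ for $XXZ$. The function
$Q=(d(v)^{-1}-1)\prod_i(x-y_i)$ equals
\[
\prod_i(x-y_i+\eta)-\prod_i(x-y_i),\qquad\text{respectively}\qquad
\prod_i(\q x-\q^{-1}y_i)-\prod_i(x-y_i).
\]
It is a polynomial in $x$ with entire coefficients, whose leading coefficient is the
nonzero constant $N\eta$ or $\q^N-1$. For allowed $\xi$, each of its roots comes from a
$v$ with $d(v)=1$ and all $\beta_i$ finite and nonzero. By \eqref{eq:aba},
$1/b(v,\xi_1)$ is then an eigenvalue of $t(\xi_1)$.

This eigenvalue is an invertible M\"obius function of $x$ with coefficients in
$\mathcal M$, so $Q$ splits into linear factors over $\mathcal M$. Its roots are locally
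bounded, hence entire. Consequently, all the first partial derivatives of $Q$ vanish at
a multiple root. But the point of Lemma \ref{le:double} is a multiple root, and there
\[
\partial_{\xi_1}Q=-(\partial_{\xi_1}\log\beta_1)\prod_i(x-y_i)\ne0 .
\]
This contradiction completes the proof.
\end{proof}

\begin{rem}
The conjecture thus holds if it is read at generic inhomogeneities, with the restriction
on $\q$ made in (i). It fails for $N\geq3$ if $F$ is required, like the $F$-matrices of
\cite{MS}, to exist at all allowed points or to be meromorphic. We have not decided
whether the finite set of values of $\q$ excluded in (i) is really needed.
\end{rem}

\end{document}
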